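\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T5,T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Frobenius obstructions in Galois cohomology]{Frobenius obstructions in the Koszul complex of Galois cohomology}
\author{Claude}
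\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a non-linear reciprocity law modulo $p$, with non-commutative coefficients, on varieties of any dimension $d$. It detects explicit cocycles of degree $d$ in the Koszul complex of Galois cohomology. These cocycles stay non-trivial as long as a fixed power of Frobenius is additive on the coefficients, and also after every extension of degree prime to $p$. In particular, the cohomology of a $d$-dimensional function field over an algebraically closed field, and that of its Sylow pro-$p$-subgroups, has regularity exactly $d$ over the exterior algebra. We also show that a first obstruction to Koszulity itself is unramified.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime number. Let $F$ be a field containing a primitive $p$-th root of unity, and also $\sqrt{-1}$ if $p=2$. We write $G_F$ for its absolute Galois group, $G_F(p)$ for the maximal pro-$p$-quotient of $G_F$, and $H^\bullet(F)=H^\bullet(G_F,\F_p)$. Few properties are known to separate the groups $G_F$ from other profinite groups. The deepest one is the theorem of Rost and Voevodsky \cite{Vo}. It says that the algebra $H^\bullet(F)$ is generated by the Kummer classes $\chi_a$, $a\in F^\times$, subject only to the relations $\chi_{ab}=\chi_a+\chi_b$ and $\chi_a\cup\chi_{1-a}=0$.

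Min\'a\v{c} and T\^an proposed the vanishing of Massey products as a further such property. It holds for triple products over all fields \cite{Ma,EM,MT}, for fourfold products when $p=2$ \cite{MS}, and for products of every length over number fields \cite{HW}. However, it was recently shown to fail for fourfold products when $p$ is odd \cite{MTT}. This gives new weight to two older conjectures of Positselski. The first of them amounts to the vanishing of Massey products in a weaker, tensorial sense (see \cite{Po3}). We now recall both.

Put $V=H^1(F)$. Let $C_j\subseteq V^{\otimes j}$ consist of the tensors which are killed by the cup product of any two adjacent factors, and let $C=\bigoplus_j C_j$. The {\it Koszul complex} $\sK(F,C)$ has the term $H^c(F)\otimes C$ in degree $c$, and the differential
\[
\partial(h\otimes v_1\otimes\cdots\otimes v_j)=(h\cup v_1)\otimes v_2\otimes\cdots\otimes v_j .
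\]
Every graded subspace $C'\subseteq C$ which is stable under contraction of the first factor gives a subcomplex $\sK(F,C')$. One such subspace is the space $\Gamma$ of symmetric tensors.

\begin{conj}[Positselski \cite{PV,Po1,Po2}]
\label{conj:Koszul}
\leavevmode
\begin{enumerate}
\item[(a)] The complex $\sK(F,C)$ has no cohomology in degrees $\geq 2$.
\item[(b)] The complex $\sK(F,\Gamma)$ has no cohomology in degrees $\geq 2$.
\end{enumerate}
\end{conj}

Part (a) says that $H^\bullet(F)$ is a Koszul algebra. The complex in (b) computes $\Tor^{\Lambda(V)}(H^\bullet(F),\F_p)$, where $\Lambda(V)$ is the exterior algebra. The supremum of the degrees in which it has cohomology is the {\it regularity} of $H^\bullet(F)$ over $\Lambda(V)$. Positselski showed in \cite{Po1} that (b) implies (a), and that it implies Bogomolov's conjecture \cite{Bo} on the freeness of commutator subgroups. He proved both parts for local and global fields in \cite{Po2}. Part (a) holds whenever $G_F(p)$ is finitely generated, by \cite{MPQT} and Pstr\k{a}gowski's proof of the Elementary Type Conjecture \cite{Ps}.

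Part (b) is an attempt to reach (a) with commutative coefficients. One could try instead to use coefficients which are non-commutative up to some fixed depth. The following spaces are large enough to include such attempts.

\begin{defn}
For $r\geq 1$, let $C^{(r)}\subseteq C$ be the annihilator of the two-sided ideal of the tensor algebra $T(V^*)$ generated by the elements
\[
(u+v)^{p^m}-u^{p^m}-v^{p^m},\qquad u,v\in V^*,\quad m\geq r.
\]
\end{defn}

We have $\Gamma\subseteq C^{(1)}\subseteq C^{(2)}\subseteq\cdots\subseteq C$, and $C^{(r)}_j=C_j$ for all $j<p^r$. Our main result is that none of these spaces suffices to kill the cocycles of $\sK(F,\Gamma)$, in any degree. Let $x_1,\ldots,x_d\in F\setminus\{0,1\}$. We denote by $x_1^{[m_1]}\cdots x_d^{[m_d]}\in\Gamma$ the sum of the tensors $\chi_{x_{i_1}}\otimes\cdots\otimes\chi_{x_{i_j}}$ over all sequences $(i_1,\ldots,i_j)$ in which each index $i$ occurs $m_i$ times. We set
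\[
\xi_r=(\chi_{1-x_1}\cup\cdots\cup\chi_{1-x_d})\otimes x_1^{[p^r-1]}x_2^{[p^{r+1}-1]}\cdots x_d^{[p^{r+d-1}-1]} .
\]
This is a cocycle of $\sK(F,\Gamma)$, because $\chi_{1-x_i}\cup\chi_{x_i}=0$.

\begin{thm}[= Theorem~\ref{thm:main}]
Let $k$ be an algebraically closed field of characteristic different from $p$. Let $E$ be an algebraic extension of the rational function field $k(x_1,\ldots,x_d)$, $d\geq1$, all of whose finite subextensions have degree prime to $p$. Then for every $r\geq 1$, the cocycle $\xi_r$ is not a coboundary in $\sK(E,C^{(r)})$.
\end{thm}

Thus the regularity which (b) predicts to be at most $1$ is as large as the cohomological dimension allows. This is so for every function field over $k$, and also for its Sylow subgroups, which are the groups in Bogomolov's conjecture (Corollary~\ref{cor:regularity}). Nilpotent coefficients of class less than $p$ do not help (Corollary~\ref{cor:nilpotent}). For $p$ odd and $d\geq2$, these groups are not limits of finitely generated Galois groups (Corollary~\ref{cor:limit}), so (a) does not follow from \cite{Ps} by passing to a limit.

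We have not been able to decide (a), and it remains open. We do prove that the first obstruction to it, if there is one, is not seen by residues.

\begin{thm}[see Theorem~\ref{thm:unramified}]
Let $k$ be as above. Suppose that the mod $p$ \'etale cohomology of every local $k$-algebra is Koszul in weights less than $n$. Then every obstruction to Koszulity in weight $n$ over a field $F\supseteq k$ comes from each discrete valuation ring of $F$ containing $k$.
\end{thm}

Several ideas in the proof of the main theorem come from earlier work. The cocycle $\xi_r$ is the mod $p$ analogue of a product of classical polylogarithms of weights $p^r,\ldots,p^{r+d-1}$. With rational coefficients, Goncharov's freeness conjecture \cite{Go} predicts that such products vanish, and the corresponding identities were found in \cite{CGRR} over quadratically closed fields. The functional which detects $\xi_r$ is modelled on the intersection form on twisted logarithmic cohomology \cite{CM,Mat}. That form is a sum of products of residues divided by exponents. We clear its denominators with a Moore determinant, which is possible only in characteristic $p$. The count in Subsection~\ref{subsec:count} is a form of the tropical multiplicity formula of \cite{ST}.

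The paper is organized as follows. In Section 2 we give a criterion for a cocycle to be non-trivial. In Section 3 we prove the reciprocity law. In Section 4 we deduce the main theorem and its consequences. Section 5, which is independent of Sections 2--4, treats the first obstruction to Koszulity. From now on $k$ is an algebraically closed field of characteristic different from $p$.

\section{Functionals on the Koszul complex}
We fix integers $d,r\geq 1$, and put $q_m=p^{r+m-1}$ for $1\leq m\leq d$ and $j=\sum_m(q_m-1)$.

\subsection{The coefficient algebra}
\label{subsec:R}
Let $W\subseteq V=H^1(F)$ be a subspace of finite dimension. We choose a basis $(e_i)$ of $W$ and denote the dual basis by $(e_i^*)$. Let $H_W^\bullet\subseteq H^\bullet(F)$ be the subalgebra generated by $W$. Let $R$ be the quotient of the tensor algebra $T(W^*)$ by the two-sided ideal generated by
\begin{enumerate}
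\item[(R1)] the elements of $W^*\otimes W^*$ which annihilate the kernel of $\cup\colon W\otimes W\to H^2(F)$;
\item[(R2)] the elements $(u+v)^{p^m}-u^{p^m}-v^{p^m}$, for $u,v\in W^*$ and $m\geq r$.
\end{enumerate}
This is a graded algebra with $R_1=W^*$, and it depends only on $H^\bullet_W$. A tensor $c\in C^{(r)}\cap W^{\otimes n}$ annihilates the degree $n$ part of the ideal. We may therefore view $c$ as a linear form on $R_n$.

\begin{lem}
\label{lem:criterion}
Let $\omega\colon H^d_W\to R_j$ be a linear map such that
\begin{equation}
\label{eq:cycle}
\sum_i e_i^*\cdot\omega(\beta\cup e_i)=0\quad\text{in }R_{j+1},\qquad\text{for all }\beta\in H_W^{d-1}.
\end{equation}
Then the linear form $h\otimes c\mapsto c(\omega(h))$ vanishes on $\partial\bigl(H^{d-1}_W\otimes(C^{(r)}\cap W^{\otimes(j+1)})\bigr)$.
\end{lem}
\begin{proof}
Let $c\in C^{(r)}\cap W^{\otimes(j+1)}$, and write $c=\sum_i e_i\otimes c_i$. Then $c_i(P)=c(e_i^*P)$ for $P\in R_j$, and $\partial(\beta\otimes c)=\sum_i(\beta\cup e_i)\otimes c_i$. The linear form sends this element to $c\bigl(\sum_i e_i^*\,\omega(\beta\cup e_i)\bigr)=0$.
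\end{proof}

\subsection{A Moore determinant}
In the commutative ring $\F_p[t_1,\ldots,t_d]$ we consider
\[
Q=\det\bigl(t_i^{\,q_m-1}\bigr)_{1\leq i,m\leq d},\qquad M=t_1\cdots t_d\,Q=\det\bigl(t_i^{\,q_m}\bigr)_{1\leq i,m\leq d}.
\]
The polynomial $Q$ is homogeneous of degree $j$. Under a permutation of the variables it is multiplied by the sign of the permutation.

\begin{lem}
\label{lem:Moore}
\leavevmode
\begin{enumerate}
\item $Q$ is divisible by each $t_i$, and the coefficient of $t_1^{q_1-1}\cdots t_d^{q_d-1}$ in $Q$ is $1$.
\item For any $d\times d$ matrix $A$ over $\F_p$ we have $M(At)=\det(A)M(t)$.
\item We have $t_dQ=\sum_m t_d^{\,q_m}P_m(t_1,\ldots,t_{d-1})$ for some polynomials $P_m$. This expression becomes $0$ when $t_d$ is replaced by an $\F_p$-linear combination of $t_1,\ldots,t_{d-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because the exponents $q_m-1$ are positive and distinct. Part (2) holds because $t\mapsto t^{q_m}$ is $\F_p$-linear. The formula in (3) is the expansion along the last row. After the substitution, the product of this expression with $t_1\cdots t_{d-1}$ is $0$ by (2), and $\F_p[t_1,\ldots,t_{d-1}]$ is a domain.
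\end{proof}

\section{A non-linear reciprocity law}
In this section $X$ is a smooth connected projective variety of dimension $d$ over $k$, with function field $F$. We fix a strict normal crossings divisor $\Delta\subset X$. The letter $D$ always denotes an irreducible component of $\Delta$, and $v_D$ is the corresponding valuation. A {\it node} is a point which lies on $d$ components. We assume that $W$ is spanned by Kummer classes of functions which are units on $X\setminus\Delta$. Each $v_D$ then gives an element of $W^*=R_1$, which we denote by $N_D$.

\subsection{Residues}
\begin{lem}
\label{lem:residue}
Let $D_1,\ldots,D_c$ be distinct components with non-empty intersection. There is a linear map $\res_{D_1,\ldots,D_c}\colon H^c_W\to\F_p$ such that
\[
\res_{D_1,\ldots,D_c}(w_1\cup\cdots\cup w_c)=\det\bigl(N_{D_m}(w_i)\bigr)_{1\le i,m\le c}\qquad\text{for } w_1,\ldots,w_c\in W.
\]
\end{lem}
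\begin{proof}
At a generic point of the intersection, local equations $\pi_1,\ldots,\pi_c$ of $D_1,\ldots,D_c$ form a regular system of parameters. They define a valuation $v\colon F^\times\to\Z^c$, for the lexicographic order. A unit $f$ on $X\setminus\Delta$ is a local unit times a Laurent monomial in the $\pi_m$, so $v(f)=(v_{D_1}(f),\ldots,v_{D_c}(f))$.

For any $f\neq0,1$, either one of $v(f)$ and $v(1-f)$ is zero, or the two are equal. Hence the multilinear map $(f_1,\ldots,f_c)\mapsto\det(v(f_1),\ldots,v(f_c))\bmod p$ respects the Steinberg relations. By \cite{Vo} it factors through $H^c(F)$, and we restrict it to $H^c_W$.
\end{proof}

\begin{cor}
\label{cor:commute}
If $D\cap D'\neq\emptyset$, then $N_D$ and $N_{D'}$ commute in $R$.
\end{cor}
\begin{proof}
We may assume that $D\neq D'$. By Lemma~\ref{lem:residue}, the form $N_D\otimes N_{D'}-N_{D'}\otimes N_D$ factors through the cup product. It is therefore one of the relations (R1).
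\end{proof}

\subsection{The reciprocity law}
For a node $z$, let $D_1,\ldots,D_d$ be the components through $z$, in any order. We define $\omega\colon H^d_W\to R_j$ by
\begin{equation}
\label{eq:omega}
\omega(h)=\sum_{z}\res_{D_1,\ldots,D_d}(h)\cdot Q(N_{D_1},\ldots,N_{D_d}),
\end{equation}
where $z$ runs over the nodes. The substitution in $Q$ makes sense by Corollary~\ref{cor:commute}. Each summand is independent of the order chosen, since its two factors change by the same sign.

\begin{prop}
\label{prop:reciprocity}
The map $\omega$ satisfies \eqref{eq:cycle}.
\end{prop}
\begin{proof}
Let $\beta\in H_W^{d-1}$. We expand the determinant $\res_{D_1,\ldots,D_d}(\beta\cup e_i)$ along the row belonging to $e_i$, and use $\sum_iN_D(e_i)e_i^*=N_D$. This writes the left-hand side of \eqref{eq:cycle} as a sum over the pairs $(z,D)$, where $z$ is a node and $D$ is a component through $z$. If we order the components through $z$ as $D_1,\ldots,D_{d-1},D$, then the term of $(z,D)$ is
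\[
\res_{D_1,\ldots,D_{d-1}}(\beta)\cdot N_D\,Q(N_{D_1},\ldots,N_{D_{d-1}},N_D).
\]
Let $Y$ be the connected component of $D_1\cap\cdots\cap D_{d-1}$ containing $z$. It is a smooth projective curve. (If $d=1$, then $Y=X$.) We group the terms according to $Y$. Each node $z\in Y$ lies on exactly one further component $D(z)$. By Lemma~\ref{lem:Moore}(3), it suffices to show that for each $Y$ we have
\begin{equation}
\label{eq:curve}
\sum_{m=1}^d\Bigl(\sum_{z\in Y}N_{D(z)}^{\,q_m}\Bigr)P_m(N_{D_1},\ldots,N_{D_{d-1}})=0.
\end{equation}

Put $u=\sum_{z\in Y}N_{D(z)}$. The elements $N_{D(z)}$ need not commute with each other, but by (R2) the inner sum in \eqref{eq:curve} is $u^{q_m}$. If $f$ is a unit on $X\setminus\Delta$, then its divisor has intersection number $0$ with $Y$. Thus $\sum_D(D\cdot Y)N_D=0$ in $W^*$. The components other than $D_1,\ldots,D_{d-1}$ meet $Y$ transversally, at the nodes of $Y$. Hence
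\[
u=-\sum_{i=1}^{d-1}(D_i\cdot Y)N_{D_i}.
\]
So $u$ is an $\F_p$-linear combination of the commuting elements $N_{D_1},\ldots,N_{D_{d-1}}$, and \eqref{eq:curve} follows from Lemma~\ref{lem:Moore}(3).
\end{proof}

\subsection{A count of nodes}
\label{subsec:count}
Let $\varphi=(x_1,\ldots,x_d)\colon X\to(\P^1)^d$ be a dominant morphism of degree $\delta$. We assume that all $x_i$ and $1-x_i$ are units on $X\setminus\Delta$. We put $y_i=1/x_i$ and
\[
\ell_D=\sum_{i=1}^d v_D(y_i)\,s_i\in\Z[s_1,\ldots,s_d].
\]
For a node $z$ on $D_1,\ldots,D_d$, let $\epsilon_z=\det(v_{D_m}(y_i))\in\Z$. Let $Z$ be the set of nodes $z$ with $\varphi(z)=(\infty,\ldots,\infty)$ and $\epsilon_z\neq0$.

\begin{lem}
\label{lem:count}
In $\Q(s_1,\ldots,s_d)$ we have
\[
\sum_{z\in Z}\frac{\epsilon_z^2}{\prod_{D\ni z}\ell_D}=\frac{\delta}{s_1\cdots s_d}.
\]
\end{lem}
\begin{proof}
For $z\in Z$, let $\sigma_z\subseteq\R_{>0}^d$ be the open cone spanned by the $d$ vectors $(v_D(y_i))_i$, $D\ni z$. Let $w\in\R_{>0}^d$ have coordinates which are linearly independent over $\Q$. Let $v_w$ be the monomial valuation of $k(y_1,\ldots,y_d)$ with $v_w(y_i)=w_i$. We determine its extensions to $F$.

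Let $v\colon F^\times\to\R$ be an extension, and let $z$ be its centre on $X$. Then $\varphi(z)=(\infty,\ldots,\infty)$. Each $y_i$ is a unit at $z$ times a monomial in local equations $\pi_D$ of the components through $z$. Since the $w_i$ are independent, there are $d$ such components and $\epsilon_z\neq0$. Moreover the numbers $v(\pi_D)$ are positive, independent over $\Q$, and determined by $w$. So $z\in Z$ and $w\in\sigma_z$. Modulo any power of the maximal ideal, an element of $\sO_{X,z}$ is a polynomial over $k$ in the $\pi_D$, and distinct monomials have distinct values. Hence $v$ is the monomial valuation in the $\pi_D$ with these values. Its value group is generated by the $v(\pi_D)$, so its ramification index over $v_w$ is $|\epsilon_z|$. Its residue field is $k$. Conversely, each $z\in Z$ with $w\in\sigma_z$ gives an extension in this way.

The rational rank of $v_w$ equals the transcendence degree of $k(y_1,\ldots,y_d)$ over the trivially valued field $k$. Such a valuation has no defect in any finite extension \cite[Theorem 1.1]{Ku}. The fundamental equality therefore reads
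\[
\sum_{z\in Z,\ w\in\sigma_z}|\epsilon_z|=\delta .
\]
This holds for almost all $w\in\R^d_{>0}$. For $s\in\R^d_{>0}$, we multiply by $\exp(-\sum_i s_iw_i)$ and integrate. The integral over $\sigma_z$ is $|\epsilon_z|/\prod_{D\ni z}\ell_D(s)$, and the integral over $\R^d_{>0}$ is $1/(s_1\cdots s_d)$. The lemma follows.
\end{proof}

Now assume that $W$ contains all $\chi_{x_i}$ and $\chi_{1-x_i}$, and put $\eta=\chi_{1-x_1}\cup\cdots\cup\chi_{1-x_d}$. There is an algebra homomorphism
\[
\rho\colon R\to\F_p[s_1,\ldots,s_d],\qquad \rho(u)=\sum_i u(\chi_{x_i})s_i\quad\text{for }u\in W^*.
\]
Indeed, the relations (R1) annihilate the symmetric tensors, so they vanish in any commutative algebra, and so do the relations (R2).

\begin{prop}
\label{prop:value}
We have $\rho(\omega(\eta))=(-1)^d\,\delta\cdot Q(s_1,\ldots,s_d)$.
\end{prop}
\begin{proof}
We have $\rho(N_D)=-\bar\ell_D$, where the bar denotes reduction modulo $p$. Let $z$ be a node on $D_1,\ldots,D_d$, and put $Q_z=Q(-\bar\ell_{D_1},\ldots,-\bar\ell_{D_d})$. By Lemma~\ref{lem:Moore}(2),
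\[
\bar\ell_{D_1}\cdots\bar\ell_{D_d}\,Q_z=\epsilon_z\,M(s).
\]
Suppose that $p$ divides $\epsilon_z$. Then $Q_z=0$. This follows from the last formula if all $\bar\ell_{D_m}$ are non-zero, and from Lemma~\ref{lem:Moore}(1) otherwise.

Suppose that $p$ does not divide $\epsilon_z$. Then each $x_i$ has a zero or a pole along a component through $z$, so $x_i(z)\in\{0,\infty\}$. If $x_i(z)=0$ for some $i$, then $1-x_i$ is a unit at $z$, and $\res_{D_1,\ldots,D_d}(\eta)=0$. Otherwise $z\in Z$. In this case each $(1-x_i)y_i$ is a unit at $z$, so that $\res_{D_1,\ldots,D_d}(\eta)=(-1)^d\epsilon_z$. We obtain
\begin{equation}
\label{eq:value}
\rho(\omega(\eta))=(-1)^dM(s)\sum_{z\in Z,\ p\nmid\epsilon_z}\frac{\epsilon_z^2}{\prod_{D\ni z}\bar\ell_D}.
\end{equation}

Let $\nu$ be the valuation of $\Q(s_1,\ldots,s_d)$ with valuation ring $\Z[s_1,\ldots,s_d]_{(p)}$. For $z\in Z$, the coefficients of the forms $\ell_D$, $D\ni z$, are the rows of a matrix of determinant $\epsilon_z$. Hence $\sum_{D\ni z}\nu(\ell_D)\leq\nu(\epsilon_z)$. The term of $z$ in Lemma~\ref{lem:count} thus has valuation at least $\nu(\epsilon_z)$. We may therefore reduce that identity modulo $p$, and the terms with $p\mid\epsilon_z$ disappear. So the sum in \eqref{eq:value} equals $\delta/(s_1\cdots s_d)$, as required.
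\end{proof}

\section{Non-trivial cocycles}
\subsection{The main theorem}
\begin{thm}
\label{thm:main}
Let $E$ be an algebraic extension of the rational function field $k(x_1,\ldots,x_d)$, $d\geq 1$, all of whose finite subextensions have degree prime to $p$. Then for every $r\geq 1$, the cocycle $\xi_r$ is not a coboundary in $\sK(E,C^{(r)})$.
\end{thm}
\begin{proof}
Suppose that $\xi_r=\partial\zeta$. We may assume that $\zeta\in H^{d-1}(E)\otimes C^{(r)}_{j+1}$. Since $H^\bullet(E)$ is generated in degree $1$, there is a finite set $\Sigma\subset E^\times$, containing all $x_i$ and $1-x_i$, whose Kummer classes span a space $W$ with
\[
\zeta\in H^{d-1}_W\otimes\bigl(C^{(r)}\cap W^{\otimes(j+1)}\bigr).
\]
Let $F_0=k(\Sigma)$. We choose a projective model $X_0$ of $F_0$ on which $(x_1,\ldots,x_d)$ is a morphism to $(\P^1)^d$. We also choose a proper closed subset of $X_0$ outside of which all elements of $\Sigma$ are units. By Gabber's theorem \cite[Theorem 2.1]{IT}, there is an alteration $X\to X_0$ of degree prime to $p$, with $X$ smooth, connected and projective, such that the preimage $\Delta$ of this subset is a strict normal crossings divisor. Put $F=k(X)$. The degree $\delta$ of $F$ over $k(x_1,\ldots,x_d)$ is prime to $p$.

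The restriction maps from $H^\bullet(F_0)$ to $H^\bullet(E)$ and to $H^\bullet(F)$ are injective, by corestriction. So $W$, $H^\bullet_W$ and $R$ are the same whether we form them over $E$, $F_0$ or $F$. In particular, Section 3 gives a map $\omega\colon H^d_W\to R_j$.

We have $\xi_r=\eta\otimes\gamma$ with $\gamma=x_1^{[q_1-1]}\cdots x_d^{[q_d-1]}$. By Proposition~\ref{prop:reciprocity} and Lemma~\ref{lem:criterion}, $\gamma(\omega(\eta))=0$. On the other hand, for $P\in R_j$, the value $\gamma(P)$ is the coefficient of $s_1^{q_1-1}\cdots s_d^{q_d-1}$ in $\rho(P)$. By Proposition~\ref{prop:value} and Lemma~\ref{lem:Moore}(1), we get $\gamma(\omega(\eta))=(-1)^d\delta\neq0$ in $\F_p$. This is a contradiction.
\end{proof}

\begin{rmk}
The relations (R2) were used once, to add up the elements $N_{D(z)}^{\,q_m}$ along a curve. This single step separates Theorem~\ref{thm:main} from a counterexample to Conjecture~\ref{conj:Koszul}(a). The spaces $C^{(r)}$ exhaust $C$, but the cocycle $\xi_r$ changes with $r$, so the theorem does not contradict (a). It says that if (a) holds for $E$, then every primitive of $\xi_r$ involves the non-additivity of some $p^m$-th power map with $m\geq r$.
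\end{rmk}

\subsection{Some consequences}
In this subsection $F$ is a finitely generated extension of $k$ of transcendence degree $d\geq1$. The field $E$ is either $F$ or the fixed field of a Sylow pro-$p$-subgroup of $G_F$. The next lemma shows that Theorem~\ref{thm:main} applies to $E$.

\begin{lem}
\label{lem:basis}
There is a transcendence basis $x_1,\ldots,x_d$ of $F/k$ such that $[F:k(x_1,\ldots,x_d)]$ is prime to $p$.
\end{lem}
\begin{proof}
Take a projective model of $F$, of degree $e$ in some projective space, and blow up a smooth point. Let $L$ be the pullback of the hyperplane class and $L'$ the exceptional divisor. Both $L$ and $L-L'$ are generated by global sections, and their $d$-fold self-intersections are $e$ and $e-1$. One of these numbers is prime to $p$. Then $d+1$ general sections of the corresponding line bundle have no common zero, and they define a morphism to $\P^d$ of that degree.
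\end{proof}

\begin{cor}
\label{cor:regularity}
The regularity of $H^\bullet(E)$ over $\Lambda(H^1(E))$ is exactly $d$. More precisely, $\Tor_j^{\Lambda(H^1(E))}(H^\bullet(E),\F_p)$ is non-zero in weight $j+d$ whenever $j+d=p^r+\cdots+p^{r+d-1}$ with $r\geq1$. For a rational function field in infinitely many variables over $k$, the regularity is infinite.
\end{cor}
\begin{proof}
Since $\Gamma\subseteq C^{(r)}$, the cocycle $\xi_r$ is not a coboundary in $\sK(E,\Gamma)$. The upper bound holds because ${\rm cd}_p(E)\leq d$. For the last statement, choose any $d$ of the variables, and let $k'$ be an algebraic closure of the field generated over $k$ by the others. The cocycle $\xi_1$ is non-trivial even over $k'(x_1,\ldots,x_d)$.
\end{proof}

Let $C^{\rm nil}\subseteq C$ be the annihilator of the ideal of $T(V^*)$ generated by the Lie monomials of length $p$ in elements of $V^*$. These are the coefficients which are nilpotent of class less than $p$. They contain $\Gamma$.

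\begin{cor}
\label{cor:nilpotent}
The cocycle $\xi_1$ is not a coboundary in $\sK(E,C^{\rm nil})$.
\end{cor}
\begin{proof}
By Jacobson's formula, $(u+v)^p-u^p-v^p$ is a sum of Lie monomials of length $p$. Also $[u^p,v]={\rm ad}(u)^p(v)$. So modulo the ideal above, the $p$-th power map is additive on $V^*$ and has central values. Then all $p^m$-th power maps are additive on $V^*$, and $C^{\rm nil}\subseteq C^{(1)}$.
\end{proof}

\begin{cor}
\label{cor:limit}
Let $p$ be odd and $d\geq2$. Then $G_E(p)$ is not a retract of a filtered inverse limit of finitely generated groups of the form $G_K(p)$, where $K$ contains a primitive $p$-th root of unity. The transition maps are not required to be surjective.
\end{cor}
\begin{proof}
Since $p$ is odd, the complex $\sK(G)=H^\bullet(G,\F_p)\otimes\Gamma(H^1(G,\F_p))$ is defined for every pro-$p$-group $G$. Call $G$ {\it linear} if $\sK(G)$ has no cohomology in degrees $\geq2$. This property passes to filtered inverse limits and to retracts. The group $G_E(p)$ has the same cohomology as $G_E$, so it is not linear by Corollary~\ref{cor:regularity}.

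By \cite[Theorem 1.3]{Ps}, every finitely generated $G_K(p)$ is obtained from the trivial group, $\Z_p$ and Demushkin groups by free products and cyclotomic semidirect products $\Z_p\rtimes G$. We check that all these groups are linear. This is clear for the trivial group and $\Z_p$.

Let $G$ be a Demushkin group, and let $S$ be the symmetric algebra on $H^1(G,\F_p)^*$. The graded dual of the last differential of $\sK(G)$ is a non-zero $S$-linear map from $S$ to a free $S$-module. It is injective, so the differential is onto.

The cohomology of $\Z_p\rtimes G$ is the tensor product of $H^\bullet(G,\F_p)$ with an exterior algebra on one generator. Hence $\sK(\Z_p\rtimes G)=\sK(\Z_p)\otimes\sK(G)$, and the cohomology of $\sK(\Z_p)$ is $\F_p$ in degree $0$.

Finally, in degrees $\geq1$ the complex $\sK(G*G')$ is the direct sum of
\[
\sK(G)\otimes\Gamma(H^1(G',\F_p))\quad\text{and}\quad\sK(G')\otimes\Gamma(H^1(G,\F_p)),
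\]
with the differential acting on the first factors only. So $G*G'$ is linear if $G$ and $G'$ are.
\end{proof}

\section{The first obstruction to Koszulity}
\subsection{Surjections of local rings}
For a local $k$-algebra $A$, not necessarily noetherian, we put $H^\bullet(A)=H^\bullet_{\text{\'et}}(\Spec A,\F_p)$. By \cite[Theorem 7.8]{Ke} and \cite{Vo}, this is the Milnor $K$-theory of $A$ modulo $p$. In particular it is generated by Kummer classes of units. Hence a surjection of local $k$-algebras induces a surjection on cohomology.

Let $T_{i,n}(A)$ be the weight $n$ part of $\Tor_i^{H^\bullet(A)}(\F_p,\F_p)$. It is computed by the bar complex, and it is $0$ for $i>n$. We say that $H^\bullet(A)$ is {\it Koszul in weight} $n$ if $T_{i,n}(A)=0$ for all $i<n$. For a field, Conjecture~\ref{conj:Koszul}(a) says that this holds for every $n$.

\begin{prop}
\label{prop:surjective}
Let $i,n\geq0$. Assume that $T_{i',n}$ vanishes on all local $k$-algebras for every $i'<i$. Then $T_{i,n}(A)\to T_{i,n}(A')$ is onto for every surjection $A\to A'$ of local $k$-algebras.
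\end{prop}
\begin{proof}
Let $A_m$ be the fibre product of $m+1$ copies of $A$ over $A'$. It is a local ring. The scheme $\Spec A_m$ is the union of the closed subschemes $\Spec A_{m-1}$ and $\Spec A$, which meet in $\Spec A'$. Since $H^\bullet(A)\to H^\bullet(A')$ is onto, the Mayer--Vietoris sequence of this closed cover breaks into short exact sequences. By induction, $H^\bullet(A_m)$ is the fibre product of $m+1$ copies of $H^\bullet(A)$ over $H^\bullet(A')$.

Thus the simplicial algebra $m\mapsto H^\bullet(A_m)$ is the \v{C}ech nerve of a surjection of graded vector spaces. It is therefore a resolution of $H^\bullet(A')$. The tensor powers of its augmentation ideal are resolutions as well. Applying the bar complex in each simplicial degree, we obtain a first quadrant spectral sequence
\[
E^1_{m,i'}=T_{i',n}(A_m)\Longrightarrow T_{m+i',n}(A').
\]
By assumption, the only term of total degree $i$ which can be non-zero is $T_{i,n}(A_0)=T_{i,n}(A)$.
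\end{proof}

The next lemma is Levin's argument for large homomorphisms \cite{Le}, in a range of weights.

\begin{lem}
\label{lem:large}
Assume that the cohomology of every local $k$-algebra is Koszul in weights less than $n$. Let $A\to A'$ be a surjection of local $k$-algebras, and put $B=H^\bullet(A)$ and $B'=H^\bullet(A')$. Then $\Tor^B_i(\F_p,B')$ vanishes in weight $m$ whenever $m<n$ and $i\neq m$.
\end{lem}
\begin{proof}
Proposition~\ref{prop:surjective} applies to $T_{m,m}$ for each $m<n$. So the map $\Tor^B(\F_p,\F_p)\to\Tor^{B'}(\F_p,\F_p)$ is onto in weights less than $n$.

The algebras $B$ and $B'$ are quotients of exterior algebras, and $B\to B'$ is onto. Hence $B'$ acts on $\Tor^B(\F_p,B')$ through $\F_p$, and there is a multiplicative change of rings spectral sequence
\[
E^2_{a,b}=\Tor_a^{B'}(\F_p,\F_p)\otimes\Tor^B_b(\F_p,B')\Longrightarrow\Tor^B_{a+b}(\F_p,\F_p).
\]
The differentials vanish on the column $a=0$. They vanish on the row $b=0$ in weights less than $n$, since the edge map is onto there. By multiplicativity, the spectral sequence degenerates in these weights. So in these weights $\Tor^B(\F_p,B')$ embeds in $\Tor^B(\F_p,\F_p)$, and the lemma follows.
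\end{proof}

\subsection{The first obstruction is unramified}
\begin{thm}
\label{thm:unramified}
Assume that the cohomology of every local $k$-algebra is Koszul in weights less than $n$.
\begin{enumerate}
\item Let $\sO\supseteq k$ be a discrete valuation ring with fraction field $F$. Then the map $T_{i,n}(\sO)\to T_{i,n}(F)$ is onto for all $i<n$.
\item If the local rings of the affine spaces over $k$, at all their scheme points, have cohomology which is Koszul in weight $n$, then so do all local $k$-algebras.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\kappa$ be the residue field, and put $B=H^\bullet(\sO)$ and $B'=H^\bullet(\kappa)$. Let $J$ be the $B$-module $B'$ with its weights raised by $1$. Since $B\to B'$ is onto, so is the residue map. The localization sequence then gives an exact sequence of $B$-bimodules
\[
0\longrightarrow B\longrightarrow H^\bullet(F)\longrightarrow J\longrightarrow0.
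\]
We filter the bar complex of $H^\bullet(F)$ by the number of tensor factors which do not lie in $B$. The bottom step is the bar complex of $B$. For $a\geq1$, the $a$-th graded piece computes
\begin{equation}
\label{eq:piece}
\F_p\otimes^{\mathbf L}_BJ[1]\otimes^{\mathbf L}_B\cdots\otimes^{\mathbf L}_BJ[1]\otimes^{\mathbf L}_B\F_p\qquad(a\text{ copies of }J).
\end{equation}
The homology of $\F_p\otimes^{\mathbf L}_BJ[1]$ is a trivial $B$-module. By Lemma~\ref{lem:large}, its weight $m$ part lies in homological degree $m$ for all $m\leq n$. By repeated use of the K\"unneth spectral sequence, the homology of \eqref{eq:piece} is a subquotient, as a bigraded vector space, of
\[
H_\bullet\bigl(\F_p\otimes^{\mathbf L}_BJ[1]\bigr)^{\otimes a}\otimes\Tor^B(\F_p,\F_p).
\]
In total weight $n$, the last factor contributes only in weights less than $n$, because $a\geq 1$. So the weight $n$ homology of \eqref{eq:piece} lies in degree $n$. The same then holds for the quotient of the bar complex of $H^\bullet(F)$ by that of $B$. The long exact sequence gives (1).

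(2) Suppose that $T_{i,n}(A')\neq0$ for some $i<n$ and some local $k$-algebra $A'$, with $i$ as small as possible. Write $A'$ as a quotient of the localization $A$ of a polynomial ring over $k$ at a prime ideal. By Proposition~\ref{prop:surjective}, $T_{i,n}(A)\neq0$. But $A$ is a filtered union of local rings of affine spaces, and $T_{i,n}$ commutes with filtered colimits. This contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{CGRR}
\bibitem[Bo]{Bo} F. A. Bogomolov, {\it On the structure of Galois groups of the fields of rational functions}, Proc. Sympos. Pure Math. 58, Part 2, Amer. Math. Soc., 1995, 83--88.
\bibitem[CGRR]{CGRR} S. Charlton, H. Gangl, D. Radchenko and D. Rudenko, {\it On the Goncharov depth conjecture and polylogarithms of depth two}, Selecta Math. (N.S.) 30 (2024).
\bibitem[CM]{CM} K. Cho and K. Matsumoto, {\it Intersection theory for twisted cohomologies and twisted Riemann's period relations I}, Nagoya Math. J. 139 (1995), 67--86.
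\bibitem[EM]{EM} I. Efrat and E. Matzri, {\it Triple Massey products and absolute Galois groups}, J. Eur. Math. Soc. 19 (2017), 3629--3640.
\bibitem[Go]{Go} A. B. Goncharov, {\it Polylogarithms and motivic Galois groups}, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994, 43--96.
\bibitem[HW]{HW} Y. Harpaz and O. Wittenberg, {\it The Massey vanishing conjecture for number fields}, Duke Math. J. 172 (2023), 1--41.
\bibitem[IT]{IT} L. Illusie and M. Temkin, {\it Gabber's modification theorem (log smooth case)}, Expos\'e X in: Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, Ast\'erisque 363--364 (2014).
\bibitem[Ke]{Ke} M. Kerz, {\it The Gersten conjecture for Milnor $K$-theory}, Invent. Math. 175 (2009), 1--33.
\bibitem[Ku]{Ku} F.-V. Kuhlmann, {\it Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010), 5697--5727.
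\bibitem[Le]{Le} G. Levin, {\it Large homomorphisms of local rings}, Math. Scand. 46 (1980), 209--215.
\bibitem[Mat]{Mat} K. Matsumoto, {\it Intersection numbers for logarithmic $k$-forms}, Osaka J. Math. 35 (1998), 873--893.
\bibitem[Ma]{Ma} E. Matzri, {\it Triple Massey products in Galois cohomology}, arXiv:1411.4146.
\bibitem[MS]{MS} A. Merkurjev and F. Scavia, {\it The Massey vanishing conjecture for fourfold Massey products modulo 2}, Ann. Sci. \'Ec. Norm. Sup\'er. (2025).
\bibitem[MPQT]{MPQT} J. Min\'a\v{c}, F. W. Pasini, C. Quadrelli and N. D. T\^an, {\it Koszul algebras and quadratic duals in Galois cohomology}, Adv. Math. 380 (2021), 107569.
\bibitem[MT]{MT} J. Min\'a\v{c} and N. D. T\^an, {\it Triple Massey products vanish over all fields}, J. London Math. Soc. 94 (2016), 909--932.
\bibitem[MTT]{MTT} J. Min\'a\v{c}, N. D. T\^an and N. X. Tho, {\it Counterexamples to the Massey Vanishing Conjecture for odd primes}, arXiv:2612.45703.
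\bibitem[Po1]{Po1} L. Positselski, {\it Koszul property and Bogomolov's conjecture}, Int. Math. Res. Not. 2005, no. 31, 1901--1936.
\bibitem[Po2]{Po2} L. Positselski, {\it Galois cohomology of a number field is Koszul}, J. Number Theory 145 (2014), 126--152.
\bibitem[Po3]{Po3} L. Positselski, {\it Koszulity of cohomology $=K(\pi,1)$-ness $+$ quasi-formality}, J. Algebra 483 (2017), 188--229.
\bibitem[PV]{PV} L. Positselski and A. Vishik, {\it Koszul duality and Galois cohomology}, Math. Res. Lett. 2 (1995), 771--781.
\bibitem[Ps]{Ps} P. Pstr\k{a}gowski, {\it The Elementary Type Conjecture is true}, arXiv:2612.34634.
\bibitem[ST]{ST} B. Sturmfels and J. Tevelev, {\it Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008), 543--562.
\bibitem[Vo]{Vo} V. Voevodsky, {\it On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011), 401--438.
\end{thebibliography}
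\end{document}
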